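\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{para}[1]
  {\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem. #1.}\ \ignorespaces}
  {\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
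\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}

\title{Semistability and change of group via vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fernandez Herrero and Ib\'a\~nez N\'u\~nez on the semistability of a principal bundle over a curve after a change of reductive structure group, connected or not. Harder--Narasimhan filtrations of vector bundles and Tannaka duality take the place of Geometric Invariant Theory. No earlier case of the theorem is assumed: the tensor product theorem for vector bundles is derived along the way from Riemann--Roch.
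\end{abstract}

\tableofcontents

\section{Introduction}
\stepcounter{subsection}

Let $C$ be a smooth connected projective curve over an algebraically closed field $k$ of characteristic $0$. This paper concerns the effect of extension of structure group on the semistability of principal bundles over $C$, for reductive groups that may have several components. Semistability is meant in the Hilbert--Mumford sense (Definition~\ref{def:ss}). Our purpose is to give a simple proof of the following result of Fernandez Herrero and Ib\'a\~nez N\'u\~nez \cite[Theorem~1.1.1]{FI}.

\begin{theorem}[$=$ Theorem~\ref{thm:main}]\label{thm:intro}
Consider a homomorphism $f\colon G\to H$ of reductive groups over $k$ and a $G$-bundle $E$ on $C$.
\begin{enumerate}
\item The $H$-bundle $E(H)$ is unstable whenever the rational degree of $E$ (\S\ref{para:degree}) fails to be $f$-adapted (Definition~\ref{def:adapted}).
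\item The $H$-bundle $E(H)$ is semistable whenever $E$ is semistable and has $f$-adapted rational degree.
\end{enumerate}
\end{theorem}

Several cases were known before \cite{FI}, all for connected groups:
\begin{itemize}
\item the semistability of a tensor product of semistable vector bundles, a consequence of the theorem of Narasimhan and Seshadri \cite{NS};
\item homomorphisms sending the connected centre of $G$ into the centre of $H$, by Ramanathan \cite[Prop.~3.17]{Ra} and Ramanan and Ramanathan \cite[Thm.~3.18]{RR};
\item inclusions of Levi subgroups, by Fr\u{a}\c{t}il\u{a} (see \cite[\S1]{FI}).
\end{itemize}

The proof in \cite{FI} follows the method of \cite{RR}. It studies Weyl groups of disconnected groups, extends the recursive description of the Kirwan stratification to such groups, and applies that description to a flag variety of $H$ in order to transfer a destabilising parabolic reduction from $E(H)$ to $E$. The proof below needs no invariant theory, parabolic subgroups or root systems, and it uses neither the results of \cite{FI} nor the cases just listed. It rests on two statements about associated vector bundles.

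\begin{theorem}[$=$ Propositions~\ref{prop:adjoint} and~\ref{prop:irreducible}]\label{thm:intro2}
Let $E$ be a $G$-bundle on $C$ and let $\fg=\Lie(G)$.
\begin{enumerate}
\item Semistability of $E$ is equivalent to semistability of the vector bundle $E(\fg)$.
\item If $E(\fg)$ is semistable and the total space of $E$ is connected, then $E(V)$ is semistable for every irreducible representation $V$ of $G$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:intro} follows on replacing $E$ by a connected component and splitting $\Lie(H)$ into irreducible representations. The slopes of the resulting summands of the adjoint bundle of $E(H)$ are the weights of the rational degree, and adaptedness says that these weights vanish.

Part (i) of Theorem~\ref{thm:intro2} is deduced in \cite{FI} from Theorem~\ref{thm:intro}. We prove it first, by observing that the Harder--Narasimhan filtrations of all the bundles $E(V)$ together form one of the degenerations tested in the definition of semistability. In part (ii), which is where the group of components is handled, we show that the maximal destabilising subbundle of $E(V)$ can take only finitely many positions in $V$. Both parts use the tensor product theorem, which we prove in Section~\ref{sec:vb}. As a by-product we recover the equivalence of the different notions of semistability, established in \cite{FI} in answer to a question of Biswas and G\'omez \cite{BG}.

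Most of the ideas we combine have appeared elsewhere.
\begin{itemize}
\item The reduction of the tensor product theorem to line subbundles over covers is taken from Bost and Chen \cite[\S1.5]{BC}; see also Andr\'e \cite{An}. Where Bost and Chen use the positivity of intersection numbers of nef line bundles, we use binary forms and an induction on the rank. This adapts the method of Roy and Thunder \cite{RT} for the absolute Siegel lemma.
\item Treating the Harder--Narasimhan filtration as a tensor functor is standard in $p$-adic geometry; see \cite{DOR} and \cite[\S3]{Ans}. For connected groups, Schieder \cite[\S5.1]{Sch} relates it to the canonical reduction.
\item For connected groups, Theorem~\ref{thm:intro2}(i) goes back to Ramanathan \cite[Cor.~3.18]{Ra} and Atiyah and Bott \cite[\S10]{AB}, and the passage from the adjoint bundle to other associated bundles through tensor products is used, for example, by Dey and Parthasarathi \cite{DP}. The comparison of slopes in our proof of (ii) is modelled on the treatment of the Lie bracket in \cite[\S10]{AB}.
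\end{itemize}

\medskip
\noindent\textbf{Notation and conventions.}
Reductive groups are affine and may be disconnected. We write $G^\circ$ for the identity component, $\pi_0(G)=G/G^\circ$, and $\X^*(G)_\Q$, $\X_*(G)_\Q$ for rational characters and cocharacters. Representations have finite dimension, and $E(V)=E\times^G V$. Subbundles are saturated, $\mu=\deg/\rk$ is the slope, and the zero bundle counts as semistable of every slope. The genus of $C$ is $g_C$. \emph{Unstable} means not semistable.

Apart from Riemann--Roch, we take for granted only the foundational facts stated in \S\ref{para:reps}, \S\ref{para:HN} and \S\ref{para:dictionary}.

\section{Characters and central cocharacters}
\stepcounter{subsection}

In this section we prove the one fact about characters that is needed to state the theorem. Let $G$ be a reductive group over $k$ with centre $Z(G)$.

\begin{para}{Representations}\label{para:reps}
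We use the following textbook properties of $G$ in characteristic $0$, for which see \cite{Mi}. Every representation is semisimple. If $V_0$ is a faithful self-dual representation, every irreducible representation is a summand of a tensor power of $V_0$ \cite[Thm.~4.14]{Mi}. A subspace of a representation is stable under $G^\circ$ if it is stable under $\fg$, and an element of $G$ centralises $G^\circ$ if it acts trivially on $\fg$. The group $Z=Z(G)^\circ$ is a torus with Lie algebra $\fg^G$.
\end{para}

The next statement is part of \cite[Theorem~1.1.3]{FI}. In characteristic $0$ it has a quick proof.

\begin{lemma}\label{lem:characters}
Restriction $\X^*(G)_\Q\to\X^*(Z)_\Q$ is bijective. Dually, $\X_*(Z(G))_\Q\cong\X^*(G)_\Q^\vee$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character trivial on $Z$. Its differential $\fg\to k$ is $G$-invariant and kills $\fg^G$, so it is zero by semisimplicity. Then $\chi$ is trivial on $G^\circ$ and has finite order. This gives injectivity. For surjectivity, write a faithful representation as a sum of $Z$-weight spaces $V_\psi\neq0$. The weights $\psi$ span $\X^*(Z)_\Q$, each $V_\psi$ is $G$-stable, and the character $\det V_\psi$ of $G$ restricts to $(\dim V_\psi)\psi$.
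\end{proof}

\section{Tensor products of vector bundles}\label{sec:vb}

In this section we show that Harder--Narasimhan filtrations are compatible with tensor products.

\subsection{Slopes and covers}

\begin{para}{Harder--Narasimhan filtration}\label{para:HN}
A vector bundle $V$ on $C$ has a unique finite decreasing filtration by subbundles $(V^{\geq a})_{a\in\Q}$ such that $\gr^aV=V^{\geq a}/V^{>a}$ is semistable of slope $a$ for all $a$. The numbers $a$ with $\gr^aV\neq0$ are the \emph{slopes} of $V$, and the smallest nonzero step is the \emph{maximal destabilising subbundle}. If $W$ is semistable and all slopes of $V$ are less than $\mu(W)$, then $\Hom(W,V)=0$. Consequently all morphisms respect these filtrations. Semistability is preserved by duals, twists by line bundles, direct summands, and direct sums of bundles of equal slope.
\end{para}

\begin{para}{Covers}
A \emph{cover} is a finite surjective morphism $C'\to C$ from a smooth connected curve. We divide degrees and slopes of bundles on $C'$ by $[k(C'):k(C)]$. They are then unchanged by pullback to further covers, and we omit pullbacks from the notation. A \emph{line} in a vector bundle $U$ is a line subbundle of the pullback of $U$ to some cover.
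\end{para}

\begin{lemma}\label{lem:pullback}
A vector bundle $V$ on $C$ is semistable if and only if its pullback to a given cover $C'$ is semistable.
\end{lemma}

\begin{proof}
A subbundle of slope greater than $\mu(V)$ pulls back to such a subbundle. Conversely, suppose that $V$ is unstable on $C'$. Enlarging $C'$, we may assume that it is Galois over $C$. By uniqueness, the maximal destabilising subbundle on $C'$ is Galois invariant, so its generic fibre is defined over $k(C)$. A subbundle is determined by its generic fibre, so this one comes from $C$, where it destabilises $V$.
\end{proof}

\begin{lemma}[Lines bound the slope]\label{lem:lines}
Let $U$ be a nonzero vector bundle on a cover of $C$, and let $c\in\mathbb{R}$. If every line in $U$ has degree at most $c$, then $\mu(U)\leq c$.
\end{lemma}

\begin{proof}
Rank one is trivial. Suppose that $\rk U=2$. After rescaling degrees we may assume that $U$ lives on $C$. For even $n>0$ the bundle $\Sym^nU$ has rank $n+1$ and integer slope $n\mu(U)$. Let $M$ be a line bundle of degree $n\mu(U)-g_C$. By Riemann--Roch, $\Sym^nU\otimes M^{-1}$ has Euler characteristic $n+1>0$, so there is a nonzero map $M\to\Sym^nU$.

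At the generic point, the image of this map is spanned by a binary form of degree $n$. Over some cover the form is a product of $n$ linear factors, and these span lines $L_1,\dots,L_n$ in $U$. The multiplication map
\[
L_1\otimes\dots\otimes L_n\longrightarrow\Sym^nU
\]
is nonzero on every fibre, because a polynomial ring has no zero divisors. Its image is therefore a subbundle. This subbundle contains the image of $M$ generically, hence everywhere, and so
\[
n\mu(U)-g_C=\deg M\leq\sum_i\deg L_i\leq nc.
\]
Letting $n\to\infty$ gives $\mu(U)\leq c$.

For $\rk U>2$ we use induction. We may assume that $c$ is the supremum of the degrees of lines in $U$. Given $\varepsilon>0$, choose a line $L$ with $c-\varepsilon<\deg L\leq c$. Any line in $U/L$ has the form $P/L$, with $P\subset U$ a rank two subbundle over a further cover. The rank two case gives $\deg P\leq2c$, so $\deg(P/L)<c+\varepsilon$. By induction $\mu(U/L)\leq c+\varepsilon$. As $\deg L\leq c$, we get $\mu(U)\leq c+\varepsilon$, and $\varepsilon$ was arbitrary.
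\end{proof}

\subsection{The tensor product theorem}

\begin{theorem}\label{thm:tensor}
If $V$ and $W$ are semistable vector bundles on $C$, then so is $V\otimes W$. For arbitrary vector bundles $V$ and $W$ and all $a\in\Q$,
\[
(V\otimes W)^{\geq a}=\sum_{b+c=a}V^{\geq b}\otimes W^{\geq c}.
\]
\end{theorem}

\begin{proof}
Let $V,W$ be semistable and let $U\subset V\otimes W$ be a nonzero subbundle. A line $L$ in $U$ gives a nonzero map $L\otimes W^\vee\to V$ on a cover. Its source and target are semistable by Lemma~\ref{lem:pullback}, so $\deg L\leq\mu(V)+\mu(W)$. By Lemma~\ref{lem:lines}, $\mu(U)\leq\mu(V)+\mu(W)=\mu(V\otimes W)$.

In general, the right-hand side of the formula is a filtration by subbundles whose $a$-th graded piece is $\bigoplus_{b+c=a}\gr^bV\otimes\gr^cW$. This is semistable of slope $a$ by the first assertion, so the filtration is the Harder--Narasimhan filtration.
\end{proof}

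\section{Semistability of principal bundles}

Throughout this section $f\colon G\to H$ is a homomorphism of reductive groups with Lie algebras $\fg$ and $\fh$, and $E$ is a $G$-bundle on $C$. The definitions are those of \cite[\S\S4.2--4.3]{FI}.

\subsection{Rational degree and slopes}

\begin{para}{Rational degree}\label{para:degree}
For a subgroup $F\subset\pi_0(G)$, let $G^F$ be its preimage in $G$. Choose a connected component $\tE$ of the total space of $E$, or equivalently a component of the finite \'etale $C$-scheme $E/G^\circ$. Its stabiliser is of the form $G^F$, and $\tE$ is a reduction of $E$ to $G^F$. By Lemma~\ref{lem:characters} there is a unique $d\in\X_*(Z(G^F))_\Q$ with
\[
\langle d,\chi\rangle=\deg\tE(\chi)\qquad\text{for all characters $\chi$ of $G^F$.}
\]
Another choice of component changes $(F,d)$ by conjugation. The conjugacy class $[F,d]$ is the \emph{rational degree} of $E$.
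\end{para}

\begin{definition}[Adapted degree]\label{def:adapted}
The degree $[F,d]$ is \emph{$f$-adapted} if the rational cocharacter $f\circ d$ is central in the group $H^{f(F)}=H^\circ\cdot f(G^F)$.
\end{definition}

\begin{lemma}\label{lem:slopes}
Write $\fh=\bigoplus_iV_i$ as a sum of irreducible representations of $G^F$. Then $[F,d]$ is $f$-adapted if and only if $\mu(\tE(V_i))=0$ for all $i$.
\end{lemma}

\begin{proof}
Since $d$ is central, it acts on $V_i$ with a single weight $a_i\in\Q$. We have $\deg\tE(V_i)=\langle d,\det V_i\rangle=a_i\dim V_i$, so $\mu(\tE(V_i))=a_i$. The cocharacter $f\circ d$ always commutes with $f(G^F)$. It is therefore central in $H^{f(F)}$ exactly when it centralises $H^\circ$, that is, when all its weights $a_i$ on $\fh$ vanish.
\end{proof}

\subsection{Hilbert--Mumford semistability and the adjoint bundle}

\begin{para}{Bundles on $C\times\Theta$}\label{para:dictionary}
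Let $\Theta=\mathbb{A}^1/\Gm$ be the quotient stack, with coordinate $t$ on $\mathbb{A}^1$. We use two standard equivalences of categories.

\emph{The Rees construction} \cite[\S1.E]{He}. Vector bundles on $C\times\Theta$ are equivalent to vector bundles $A$ on $C$ with a finite decreasing filtration by subbundles $(A^n)_{n\in\Z}$, through $(A^n)\mapsto\bigoplus_nA^nt^{-n}$. Tensor products correspond to tensor products of filtrations. The restriction to $t=1$ is $A$, and the restriction to $t=0$ is $\bigoplus_nA^n/A^{n+1}$. As in \cite{FI}, signs are chosen so that $A^n/A^{n+1}$ has weight $n$.

\emph{Tannaka duality} \cite[Thm.~3.2]{DM}. On a $k$-scheme $S$, sending $\cE$ to $V\mapsto\cE(V)$ identifies $G$-bundles with exact faithful $k$-linear tensor functors from representations of $G$ to vector bundles on $S$. This is compatible with pullback, so by descent from $C\times\mathbb{A}^1$ it also holds for $S=C\times\Theta$.
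\end{para}

\begin{definition}[Semistability]\label{def:ss}
A \emph{filtration} of $E$ is a morphism $\Theta\to\Bun_G$ sending $1$ to $E$, that is, a $G$-bundle $\cE$ on $C\times\Theta$ with $\cE|_{t=1}\cong E$. Its \emph{weight} $\wt(\cE)$ is the weight of $\Gm$ on the line $\det R\Gamma(C,\cE(\fg)|_{t=0})$. The bundle $E$ is (Hilbert--Mumford) \emph{semistable} if $\wt(\cE)\leq0$ for all filtrations $\cE$.
\end{definition}

For connected groups this is Ramanathan's notion, by \cite[\S1.F]{He}. The next computation is also standard.

\begin{lemma}[The weight]\label{lem:weight}
The bundle $A=E(\fg)$ has degree $0$. If $\cE$ is a filtration of $E$ and $(A^n)$ is the filtration of $A$ corresponding to $\cE(\fg)$, then $\wt(\cE)=\sum_{n\in\Z}\deg A^n$.
\end{lemma}

\begin{proof}
The character $\det\fg$ is trivial on the centre, so it has finite order by Lemma~\ref{lem:characters}. Hence $\det A$ and $\det\cE(\fg)$ are torsion line bundles. The degree of the first and the weight at $t=0$ of the second therefore vanish: $\deg A=0$ and $\sum_nn\rk(A^n/A^{n+1})=0$. In particular $\deg A^n=0$ for $|n|\gg0$. Riemann--Roch and summation by parts give
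\[
\wt(\cE)=\sum_nn\,\chi(C,A^n/A^{n+1})=\sum_nn\,(\deg A^n-\deg A^{n+1})=\sum_n\deg A^n.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:adjoint}
The $G$-bundle $E$ is semistable if and only if the vector bundle $A=E(\fg)$ is semistable.
\end{proposition}

\begin{proof}
If $A$ is semistable, all its subbundles have degree at most $0$, and $E$ is semistable by Lemma~\ref{lem:weight}.

Suppose that $A$ is unstable. Choose a faithful self-dual representation $V_0$ and an integer $N>0$ such that the slopes of $E(V_0)$ lie in $\frac1N\Z$. By \S\ref{para:reps} and Theorem~\ref{thm:tensor}, the slopes of $E(V)$ lie in $\frac1N\Z$ for every representation $V$. Apply the Rees construction to the Harder--Narasimhan filtrations:
\[
V\longmapsto\bigoplus_{n\in\Z}E(V)^{\geq n/N}\,t^{-n}\ \subset\ E(V)[t,t^{-1}].
\]
This is a $k$-linear functor to vector bundles on $C\times\Theta$ by \S\ref{para:HN}, and a tensor functor by Theorem~\ref{thm:tensor}. It is exact because exact sequences of representations split. Its restriction to $t=1$ is $V\mapsto E(V)$, so it is faithful. By Tannaka duality it comes from a filtration $\cE$ of $E$, for which $A^n=A^{\geq n/N}$.

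Whenever $0\neq A^n\neq A$ we have $\mu(A^n)>\mu(A/A^n)$, and hence $\deg A^n>0$ because $\deg A=0$. There is such an $n$, since $A$ is unstable, and $\deg A^n=0$ for all other $n$. Thus $\wt(\cE)>0$ by Lemma~\ref{lem:weight}.
\end{proof}

\subsection{Irreducible representations}

\begin{proposition}\label{prop:irreducible}
Assume that the total space of $E$ is connected and that $E(\fg)$ is semistable. Then $E(V)$ is semistable for every irreducible representation $V$ of $G$.
\end{proposition}

\begin{proof}
Consider the representation
\[
B=\fg\oplus\End_{G^\circ}(V),
\]
with $G$ acting by conjugation, and the equivariant action map $B\otimes V\to V$. The bundle $E(B)$ is semistable of slope $0$. For the first summand this is the hypothesis. For the second it follows from Lemma~\ref{lem:pullback}, as that summand becomes trivial on the cover $E/G^\circ\to C$.

Let $U\subset E(V)$ be the maximal destabilising subbundle. By Theorem~\ref{thm:tensor}, $E(B)\otimes U$ is semistable of slope $\mu(U)$, while all slopes of $E(V)/U$ are smaller. So the map $E(B)\otimes U\to E(V)/U$ induced by the action is zero.

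A point $e\in E(k)$ identifies a fibre of $E(V)$ with $V$, and the corresponding fibre of $U$ with a subspace $U_e\subset V$. This defines a morphism $e\mapsto U_e$ from $E$ to a Grassmannian of $V$, with $U_{eg}=g^{-1}U_e$ for $g\in G(k)$. We have just shown that each $U_e$ is stable under $B$. It is thus a $G^\circ$-subrepresentation preserved by all $G^\circ$-endomorphisms of $V$. By semisimplicity it is a sum of $G^\circ$-isotypic components of $V$.

There are only finitely many such sums and $E$ is connected, so $U_e$ does not depend on $e$. It is then a nonzero $G$-stable subspace, hence all of $V$. Therefore $U=E(V)$.
\end{proof}

\subsection{Change of group}

\begin{theorem}\label{thm:main}
Let $K\supset k$ be a field and let $E$ be a $G$-bundle on $C_K$, with rational degree $[F,d]$.
\begin{enumerate}
\item If $[F,d]$ is not $f$-adapted, then $E(H)$ is unstable.
\item If $[F,d]$ is $f$-adapted and $E$ is semistable, then $E(H)$ is semistable.
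\end{enumerate}
\end{theorem}

Here semistability and rational degree are understood over an algebraic closure of $K$. Before the proof, we note the classical special case and an example.

\begin{corollary}
If $f$ sends $Z(G^\circ)^\circ$ into $Z(H^\circ)$, then $E(H)$ is semistable for every semistable $E$.
\end{corollary}

\begin{proof}
The cocharacter $d$ takes values in $Z(G^\circ)^\circ$, so $f\circ d$ centralises $H^\circ$ as well as $f(G^F)$. Thus every degree is adapted.
\end{proof}

\begin{example}
The following bundles, considered in \cite[\S4.4]{FI}, show why the proof must pass to a component of $E$. Let $G\subset\GL_2$ be the normaliser of the diagonal torus, and let $E$ be induced from line bundles $L_1,L_2$ of different degrees. Then $E(\fg)$ is trivial and $k^2$ is an irreducible representation of $G$, yet $E(k^2)=L_1\oplus L_2$ is unstable. The total space of $E$ has two components, and their stabiliser, the torus, acts reducibly on $k^2$.
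\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Groups of components, characters and central cocharacters are unchanged by extending $k$ to an algebraic closure of $K$, so we may assume that $K=k$. Let $\tE\subset E$ be the component defining $(F,d)$, and write $\fh=\bigoplus_iV_i$ with the $V_i$ irreducible under $G^F$. The adjoint bundle of $E(H)$ is
\[
E(\fh)=\bigoplus_i\tE(V_i).
\]
It has degree $0$ by Lemma~\ref{lem:weight}. By Proposition~\ref{prop:adjoint} for $H$, the bundle $E(H)$ is therefore semistable exactly when every $\tE(V_i)$ is semistable of slope $0$.

(i) If $[F,d]$ is not adapted, some $\tE(V_i)$ has nonzero slope by Lemma~\ref{lem:slopes}.

(ii) If $[F,d]$ is adapted, every $\tE(V_i)$ has slope $0$ by the same lemma. If moreover $E$ is semistable, then so is $\tE(\fg)=E(\fg)$ by Proposition~\ref{prop:adjoint}. Proposition~\ref{prop:irreducible}, applied to the connected $G^F$-bundle $\tE$, shows that every $\tE(V_i)$ is semistable.
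\end{proof}

\subsection{Other notions of semistability}

\begin{para}{Two further definitions}
The bundle $E$ is \emph{ad-semistable} if $E(\fg)$ is semistable; this is the notion used in \cite{AB,ORT}. Biswas and G\'omez \cite{BG} instead require that, for each component $Y$ of $E/G^\circ$, the $G^\circ$-bundle obtained by restricting $E\to E/G^\circ$ to $Y$ be semistable. Following \cite{FI}, we call this \emph{Einstein--Hermite semistability}.
\end{para}

\begin{proposition}[{\cite[\S4.5]{FI}}]
Hilbert--Mumford semistability, ad-semistability and Einstein--Hermite semistability coincide.
\end{proposition}

\begin{proof}
The first two agree by Proposition~\ref{prop:adjoint}. The adjoint bundle of the $G^\circ$-bundle on $Y$ is the pullback of $E(\fg)$. So the last two agree by Proposition~\ref{prop:adjoint} on $Y$ and Lemma~\ref{lem:pullback}.
\end{proof}

\begin{thebibliography}{99}
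\addcontentsline{toc}{section}{References}
\small

\bibitem{An} Y.~Andr\'e, On nef and semistable hermitian lattices, and their behaviour under tensor product, \emph{Tohoku Math. J.} 63 (2011), 629--649.

\bibitem{Ans} J.~Ansch\"utz, Reductive group schemes over the Fargues--Fontaine curve, \emph{Math. Ann.} 374 (2019); arXiv:1703.00700.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

\bibitem{BG} I.~Biswas and T.~L.~G\'omez, Semistability of principal bundles on a K\"ahler manifold with a non-connected structure group, \emph{SIGMA} 10 (2014), 013.

\bibitem{BC} J.-B.~Bost and H.~Chen, Concerning the semistability of tensor products in Arakelov geometry, \emph{J. Math. Pures Appl.} 99 (2013), 436--488; arXiv:1203.0216.

\bibitem{DOR} J.-F.~Dat, S.~Orlik and M.~Rapoport, \emph{Period domains over finite and $p$-adic fields}, Cambridge Tracts in Math. 183, Cambridge University Press, 2010.

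\bibitem{DM} P.~Deligne and J.~S.~Milne, Tannakian categories, in \emph{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900, Springer, 1982, 101--228.

\bibitem{DP} A.~Dey and R.~Parthasarathi, On Harder--Narasimhan reductions for Higgs principal bundles, arXiv:math/0602048.

\bibitem{FI} A.~Fernandez Herrero and A.~Ib\'a\~nez N\'u\~nez, Stability and disconnected groups, arXiv preprint, September 2025.

\bibitem{He} J.~Heinloth, Hilbert--Mumford stability on algebraic stacks and applications to $\mathcal{G}$-bundles on curves, \emph{\'Epijournal G\'eom. Alg\'ebrique} 1 (2017), Art.~11.

\bibitem{Mi} J.~S.~Milne, \emph{Algebraic groups}, Cambridge University Press, 2017.

\bibitem{NS} M.~S.~Narasimhan and C.~S.~Seshadri, Stable and unitary vector bundles on a compact Riemann surface, \emph{Ann. of Math.} 82 (1965), 540--567.

\bibitem{ORT} L.~Olsson, S.~Reppen and T.~Tajakka, Moduli of $\mathcal{G}$-bundles under nonconnected group schemes and nondensity of essentially finite bundles, arXiv:2311.05326.

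\bibitem{RR} S.~Ramanan and A.~Ramanathan, Some remarks on the instability flag, \emph{Tohoku Math. J.} 36 (1984), 269--291.

\bibitem{Ra} A.~Ramanathan, Moduli for principal bundles over algebraic curves: I, \emph{Proc. Indian Acad. Sci. Math. Sci.} 106 (1996), 301--328.

\bibitem{RT} D.~Roy and J.~L.~Thunder, An absolute Siegel's lemma, \emph{J. Reine Angew. Math.} 476 (1996), 1--26.

\bibitem{Sch} S.~Schieder, The Harder--Narasimhan stratification of the moduli stack of $G$-bundles via Drinfeld's compactifications, \emph{Selecta Math.} 21 (2015), 763--831; arXiv:1212.6814.

\end{thebibliography}
\end{document}
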